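# A short proof of a corrected splitter theorem for strongly 2-connected digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hatzel, Kreutzer, Protopapas, Reich, Stamoulis and Wiederrecht state that four types of augmentations suffice to build a strongly 2-connected digraph from any of its strongly 2-connected butterfly-minors. As stated, this is false: the regular tournament on five vertices is a counterexample. We prove that the statement becomes true once we allow one further local operation and one exceptional step between squares of directed cycles. Both additions are necessary. The proof is self-contained and much shorter than the original argument.

**Keywords.** strongly 2-connected digraphs, butterfly-minor, splitter theorem

## 1 Introduction

Induction within a class of well-connected graphs requires small steps that stay inside the class. For 2-connected graphs these are Whitney's ears [Whi32]. For 3-connected graphs, Tutte [Tut61] showed that it suffices to start from a wheel, add edges and split vertices. Seymour's splitter theorem [Sey80] lets one start from any prescribed 3-connected minor, at the price of an exceptional step from one wheel to the next.

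Hatzel et al. [HKP+24] proposed a directed counterpart. They define *basic*, *chain*, *collarette* and *bracelet augmentations*, which we recall in Section 3.1. Their main theorem is the following assertion.

**Statement 1.1** ([HKP+24]). *Let $H$ be a butterfly-minor of $D$, where both are strongly 2-connected. Then a sequence of basic, chain, collarette and bracelet augmentations leads from $H$ to $D$ through strongly 2-connected digraphs, each a butterfly-minor of the next.*

### 1.1 Our result: A correction and a short proof

For $n\ge3$, the *square* $C_n^2$ of the directed cycle has vertex set $\mathbb Z_n$ and edges $(i,i+1)$ and $(i,i+2)$. Deleting any vertex leaves a Hamiltonian digraph, so $C_n^2$ is strongly 2-connected. It is a butterfly-minor of $C_{n+2}^2$: delete $(0,1)$, then contract $(0,2)$ and $(-1,1)$.

**Statement 1.1 fails for $H=C_3^2$ and $D=C_5^2$.** The tournament $C_5^2$ has no digon, and all its in- and out-degrees are two. Consider the last step of a supposed sequence. A collarette creates a digon. A bracelet raises an out-degree to at least three. A basic or chain augmentation also raises an in- or out-degree to at least three, unless it performs two splits. In that case the preceding digraph has at most three vertices, which is impossible because a split needs a vertex of in- or out-degree at least three.

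So the statement must be changed before it can be proved. We add the *clasp augmentation*, which inserts a new digon beside a digon whose ends have in- and out-degree two. We also give squares of cycles the role that wheels have in Seymour's theorem.

**Theorem 1.2.** *Let $H$ be a butterfly-minor of $D$, where both are strongly 2-connected. Then there are strongly 2-connected digraphs $H=D_0,D_1,\dots,D_m\cong D$ such that, for $1\le i\le m$, the digraph $D_{i-1}$ is a butterfly-minor of $D_i$ and either*

- *$D_i$ is a basic, chain, collarette, bracelet or clasp augmentation of $D_{i-1}$, or*
- *$D_{i-1}\cong C_n^2$ and $D_i\cong C_{n+2}^2$ for some $n\geq 3$.*

Each of the two additions is needed for infinitely many $D$ (Proposition 3.1).

As in [HKP+24], a generation theorem follows with the help of a result of Wiederrecht. We use that result only for this deduction. The digraph called $A_4$ in both papers is $C_4^2$.

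**Theorem 1.3** ([Wie20]). *Every strongly 2-connected digraph has $C_4^2$ or a bidirected cycle of length at least three as a butterfly-minor.*

**Theorem 1.4.** *A digraph is strongly 2-connected if and only if it can be generated by the five types of augmentations from a bidirected cycle of length at least three or from some $C_n^2$.*

*Proof.* Augmentations preserve strong 2-connectivity by Lemma 3.2. Conversely, apply Theorem 1.2 to the minor given by Theorem 1.3. If the sequence has an exceptional step, start it just after the last one. ∎

### 1.2 Earlier splitter theorems and their methods

The closest earlier work is [HKP+24], which builds on McCuaig's splitter theorem for braces [McC01]. Norine and Thomas [NT07] proved the corresponding theorem for bricks. Under the usual correspondence between digraphs and bipartite graphs with a perfect matching, our counterexamples come from prisms and Möbius ladders, two of McCuaig's exceptional families.

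From [HKP+24] we take the four operations, the language of stars and root paths, switching, and the idea of minimising a root path. Lemmas 4.2, 5.1 and 5.2 have counterparts there and are proved here in full. Lemma 6.3 is related to the fact that two oppositely directed laced paths contract to a bidirected path, as used by Reich [Rei24].

The simplification comes from working with a single configuration, a *pierced leg*. It is defined by a walk, so we can find it without controlling how paths intersect. One edge count then determines its shape in a minimal minor. This replaces the laced paths, blocking vertices, escapes and five-case analysis of [HKP+24].

## 2 Preliminaries

Digraphs are finite and have no loops or parallel edges. We write $uv$ or $(u,v)$ for the edge from $u$ to $v$, and $N^\pm$ and $d^\pm$ for neighbourhoods and degrees. Paths, cycles and walks are directed. A *digon* is a cycle of length two. A *bidirected* path or cycle arises from an undirected one by replacing every edge with a digon. A digraph is *strongly 2-connected* if it has at least three vertices and deleting at most one vertex always leaves a strongly connected digraph. All its in- and out-degrees are then at least two.

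An edge is *butterfly-contractible* if it is the only edge leaving its tail or the only edge entering its head. Loops and parallel copies created by a contraction are discarded. We call $H$ a *butterfly-minor* of $G$, written $H\preceq G$, if a copy of $H$ arises from $G$ by deletions and butterfly-contractions.

**Butterfly-minor models.** A *model* of $H$ in $G$ consists of the following.

- For each $v\in V(H)$, an in-arborescence $T_v^-$ and an out-arborescence $T_v^+$ with a common *root* $r_v$. These *in-trees* and *out-trees* are pairwise disjoint, except that $T_v^-$ and $T_v^+$ share $r_v$.
- For each $uv\in E(H)$, an edge from $T_u^+$ to $T_v^-$, called the *link* of $uv$.

If $H\preceq G$, then $H$ has a model in $G$ [AKKW16]. Indeed, it suffices to undo the contraction of an edge $pq$ into a vertex $m$ of a model. By symmetry, let $pq$ be the only edge leaving $p$. If $m$ lies in an in-tree, replace it by $q$ and attach $p$ by the edge $pq$. Otherwise only one edge of the model enters $m$, and we replace $m$ by $q$ or by the path $pq$, according to the head of that edge.

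## 3 The corrected splitter theorem

**Splits and stretches.** An *out-split* at $v$ adds a vertex $v^*$ and the edge $vv^*$, and moves the tails of at least two, but not all, of the original edges leaving $v$ to $v^*$. An *in-split* adds $v^*$ and the edge $v^*v$, and moves the heads of at least two, but not all, of the original edges entering $v$ to $v^*$. In both cases $v^*$ is the *exposed* vertex.

To *stretch* $v$ is to replace it by an edge $v_1v_2$, where $v_1$ inherits all incoming edges and $v_2$ all outgoing edges.

### 3.1 The five types of augmentations

For the first two types, take distinct vertices $u,v$ of $H$. Optionally perform an out-split at $u$, and optionally an in-split at $v$. Let $u^*$ and $v^*$ be the exposed vertices, with $u^*=u$ or $v^*=v$ where no split was performed.

**Basic.** Add the edge $v^*u^*$, provided it is absent. We also allow $u=v$ if both splits are performed. The new edge then runs from the exposed vertex of the in-split to that of the out-split.

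**Chain.** Suppose $uv\in E(H)$. After the splits, subdivide this edge by $z_1,\dots,z_k$ in this order, where $k\ge1$, and add the path $v^*z_k\dots z_1u^*$.

The other three types use no splits.

**Collarette.** Subdivide each edge of a digon once, and join the two new vertices by a new bidirected path with at least two vertices.

**Bracelet.** Let $N^-(w)=\{x,a\}$ and $N^+(w)=\{y,b\}$, where

- $a=y$ or $xa,ay\in E(H)$, and
- $b=x$ or $xb,by\in E(H)$.

Subdivide $aw$ or $wb$ by a vertex $z$, and add $xz$ and $zy$. Up to isomorphism, both choices amount to stretching $w$ and adding $xw_2$ and $w_1y$.

**Clasp.** Let $u$ and $v$ span a digon and both have in- and out-degree two. Subdivide the other edge leaving $u$ and the other edge entering $v$, and join the two new vertices by a digon.

The first four types are those of [HKP+24]. Their formal definition of a collarette gives at least three new vertices, but the proof in their Section 5.2 also uses the collarette with two. We follow that usage. Our counterexamples apply to either reading.

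A *successor* of $H$ is an augmentation of $H$ of one of the five types or, if $H\cong C_n^2$, the digraph $C_{n+2}^2$. Reversing all edges preserves butterfly-minors and each kind of successor. We refer to this symmetry as *duality*.

### 3.2 A note on the two additions

For $n\ge 2$, let $Y_n$ have vertices $a_i,b_i$ and edges $a_ia_{i+1}$, $b_{i+1}b_i$, $a_ib_i$ and $b_ia_i$, for $i\in\mathbb Z_n$. Then $Y_2$ is a bidirected cycle and $Y_{n+1}$ is a clasp augmentation of $Y_n$. By Lemma 3.2 below, every $Y_n$ is strongly 2-connected.

**Proposition 3.1.** *Let $H$ be strongly 2-connected. For $n\ge5$, the digraph $C_n^2$ is not an augmentation of $H$ of any of the five types. For $n\ge4$, the digraph $Y_n$ can be a successor of $H$ only through a clasp.*

*Proof.* In both families all in- and out-degrees are two. This excludes bracelets, and it forces two splits in a basic or chain augmentation.

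A basic augmentation with two splits is undone by deleting the new edge $st$ and contracting the other edge leaving $s$ and the other edge entering $t$. This creates no loop or parallel edge. Up to symmetry there are four choices of $st$, and each fails.

| Digraph | Edge $st$ | Obstruction |
|---|---|---|
| $C_n^2$ | $(0,1)$ | $(-1,0)$ and $(1,2)$ become parallel |
| $C_n^2$ | $(0,2)$ | $(-1,0)$ and $(-1,1)$ become parallel |
| $Y_n$ | $a_0b_0$ | $b_0a_0$ and $b_1a_1$ become parallel |
| $Y_n$ | $a_0a_1$ | $b_0a_0$ becomes a loop |

Since $C_n^2$ has no digon, it could now only arise from a chain with $k=1$, $N^-(z_1)=\{u,v^*\}$ and $N^+(z_1)=\{u^*,v\}$. Then each in-neighbour of $z_1$ sends an edge to an out-neighbour of $z_1$. For $z_1=0$, this fails at $-2$.

Every collarette, and every chain with two splits, creates a triangle in the underlying graph or a vertex in two digons. Squares of cycles also contain triangles. For $n\geq 4$, the digraph $Y_n$ has neither. ∎

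### 3.3 Successors are strongly 2-connected

**Lemma 3.2.** *If $K$ is a successor of a strongly 2-connected digraph $H$, then $K$ is strongly 2-connected, $H\preceq K$ and $|E(K)|>|E(H)|$.*

*Proof.* Squares were treated in Section 1.1, so let $K$ be an augmentation. The last two assertions follow by undoing the construction.

Call the vertices of $H$ *old* and the others *new*. Each edge of $H$ is represented in $K$ by a path with new inner vertices. For every $q\in V(K)$, the old vertices of $K-q$ lie in one strong component. For old $q$, this holds because $H-q$ is strongly connected. For new $q$, the edges whose paths contain $q$ are all incident with one vertex $v$, which retains an incoming and an outgoing edge, and $H-v$ is strongly connected.

By duality, it now suffices to find two paths from each new vertex to old vertices that share only their start.

- From the exposed vertex of an out-split, follow two of the edges of $H$ represented through it.
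- From any other new vertex of a basic or chain augmentation, one path follows a represented edge to $v$. The second follows the added edge or path to $u^*$ and, if $u^*$ is new, takes one more edge to an old vertex other than $v$.
- In the remaining types, the new vertices form a bidirected path, possibly a single vertex. Its ends send edges to two distinct old vertices. ∎

### 3.4 Outline of the proof

It suffices to find one successor of $H$ as a butterfly-minor of $D$. In Section 4 we divide a model of $H$ into parts and show how to contract and reroute it. In Section 5 we show that, in the absence of a basic augmentation, ears attach to a model only in restricted ways. We deduce that each of three small modifications of $H$, called *crosses*, is a successor whenever it occurs. In Section 6 we find a pierced leg and reduce it to a chain, a collarette or a cross.

From now on, $H$ is a fixed strongly 2-connected digraph.

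## 4 Expansions and ears

### 4.1 The parts of an expansion

Given a model of $H$, the *route* of $uv$ is the path from $r_u$ to $r_v$ through $T_u^+$, the link of $uv$ and $T_v^-$. We discard all tree vertices that lie on no route. The union $J$ of the routes, taken together with its model, is an *expansion*. Its vertices are partitioned into the following sets.

- The *root path* $R_v$ consists of the vertices of $T_v^-$ on all routes into $v$ and the vertices of $T_v^+$ on all routes out of $v$.
- The set $I_v$ consists of the vertices of $T_v^-$ on at least two, but not all, routes into $v$.
- The set $O_v$ consists of the vertices of $T_v^+$ on at least two, but not all, routes out of $v$.
- The *leg* $L_{uv}$ consists of the vertices whose only route is that of $uv$. It may be empty.

The edges whose only route is that of $uv$ form a path with interior $L_{uv}$, the *bridge* of $uv$. If $d^+(u)=2$, then $O_u$ is empty and both bridges out of $u$ start at the last vertex of $R_u$. The dual statement holds for in-degree two.

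Define the *stars*
$$S_v^-=R_v\cup I_v\cup\bigcup_{u\in N^-(v)}L_{uv},\qquad S_u^+=R_u\cup O_u\cup\bigcup_{v\in N^+(u)}L_{uv}.$$
We write $S_v^-(J')$ and so on when referring to another expansion $J'$. The definitions give two properties.

**(P1)** The sets $S_v^+$ and $I_v$, over all $v$, partition $V(J)$. So do the sets $S_v^-$ and $O_v$. Moreover, $S_u^+\cap S_v^-$ is $R_v$ if $u=v$, is $L_{uv}$ if $uv\in E(H)$, and is empty otherwise.

**(P2)** Every edge of $J$ that leaves $S_v^-$ or enters $S_v^+\setminus R_v$ starts at the last vertex of $R_v$.

We may slide a root along its root path, and a link along its bridge, without changing $J$ or any of these sets. Say that a pair $(s,t)$ *clashes* if

- $s$ and $t$ lie on the same leg, with $t$ equal to or before $s$, or
- $s$ and $t$ lie on the same root path, with $s$ strictly before $t$.

Sliding gives a third property.

**(P3)** For $s\in S_u^+$ we can arrange that $s\in T_u^+$. For $t\in S_v^-$ we can arrange that $t\in T_v^-$. We can arrange both at once unless $(s,t)$ clashes.

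### 4.2 Shrinking and switching

**Lemma 4.1 (Shrinking).** *Let $J\subseteq G$ be an expansion and $s,t\in V(J)$, where $s\in I_v$ implies $t\notin S_v^-$, and $t\in O_u$ implies $s\notin S_u^+$. Let $Z$ be empty, a leg, or the first two vertices of a root path, where this leg or root path avoids $s$ and $t$. Suppose that, among the vertices of $J-Z$, only $s$ is the tail and only $t$ is the head of an edge of $G$ outside $J$.*

*Then butterfly-contractions in $G$ turn $J$ into $H$ with exactly the following modifications.*

1. *If $Z$ is a leg, its vertices subdivide the corresponding edge. If $Z$ consists of two vertices of $R_w$, then $w$ is stretched and they become $w_1$ and $w_2$.*
2. *Suppose $(s,t)$ does not clash. Then $s$ becomes $v$ if $s\in S_v^+$, and becomes the exposed vertex of an in-split at $v$ if $s\in I_v$. The dual statement holds for $t$.*
3. *If $(s,t)$ clashes on $L_{ab}$, then $s$ and $t$ become a single vertex subdividing $ab$. If it clashes on $R_a$, then $a$ is stretched, $s$ becomes $a_1$ and $t$ becomes $a_2$.*

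*Proof.* If $Z$ consists of two vertices of a root path, make the second the root. By (P3), place $s$ in an out-tree unless it lies in some $I_v$. If there is no clash, also place $t$ in an in-tree unless it lies in some $O_u$. For a clash on a root path, make $s$ the root.

Now contract every non-root vertex into its parent in its tree, except for the vertices of $Z$, the vertex $s$ if it lies in an in-tree, and the vertex $t$ if it lies in an out-tree. Each in-tree vertex to be contracted has out-degree one in $G$, and each such out-tree vertex has in-degree one. The other contractions preserve this, so all are butterfly-contractions.

Every vertex ends up in the first surviving vertex on the way to its root. A survivor in $I_v$ or $O_v$ gives a split, one on a leg gives a subdivision, and a non-root survivor on a root path gives a stretch. These are the listed modifications. ∎

An *ear* of $J$ is a path or cycle with at least one edge that starts and ends in $J$ and has no edge or inner vertex in $J$.

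Let $P$ be an ear from $s\in S_u^+$ to $t\in S_v^-$, where $uv\in E(H)$ and $s,t$ are not both on $L_{uv}$. Arrange that $s\in T_u^+$ and $t\in T_v^-$. Add $P-s$ to $T_v^-$, and take the first edge of $P$ as the new link of $uv$. The resulting expansion $J'$ arises by *switching onto $P$*. The route of $uv$ now runs along $P$, and no other route changes.

**Lemma 4.2 (Switching).** *In this situation the following hold.*

1. *The edges of $J$ missing from $J'$ form an ear of $J'$ from $S_u^+(J')$ to $S_v^-(J')$, the* released *ear. It is the old bridge of $uv$, shortened to start at $s$ if $s\in L_{uv}$ and to end at $t$ if $t\in L_{uv}$.*
2. *$V(J)\setminus S_v^-\subseteq V(J')\setminus S_v^-(J')$.*

*Proof.* Every edge outside the old bridge lies on an unchanged route. Of the bridge itself, the new route uses only the part up to $s$ if $s\in L_{uv}$, and the part from $t$ if $t\in L_{uv}$. The rest contains the old link, so it runs from $T_u^+$ to $T_v^-$. This proves 1.

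A vertex of $J$ outside $S_v^-$ either lies in $O_v$, which does not change, or lies outside both trees of $v$ and on a route that does not end at $r_v$. That route is unchanged, which proves 2. ∎

## 5 From ears to augmentations

In this section and the next, $D$ is a digraph with the following property.

**(∗)** *No basic augmentation of $H$ is a butterfly-minor of $D$.*

### 5.1 Where ears can attach

**Lemma 5.1.** *Let $J$ be an expansion in a butterfly-minor of $D$, with an ear $P$ from $s$ to $t$.*

- **(E1)** *If $s\in I_v$, then $t\in S_v^-$.*
- **(E2)** *If $t\in O_u$, then $s\in S_u^+$.*
- **(E3)** *If $s\in S_u^+$, $t\in S_v^-$ and $u\ne v$, then $uv\in E(H)$.*

*Proof.* Suppose one of these fails. By (P1), the pair $(s,t)$ does not clash, and Lemma 4.1 applies to $J\cup P$ with $Z=\emptyset$. Shrink $J$ and contract $P$ to an edge.

If (E3) fails, we obtain $H+uv$. If (E1) fails, the edge leads from the exposed vertex of an in-split at $v$ to a vertex of $H-v$ or to the exposed vertex of an out-split, so it is not already present. The case of (E2) is dual. Each outcome is a basic augmentation, contrary to (∗). ∎

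### 5.2 Crosses give successors

A *cross* is a digraph obtained from $H$ in one of three ways.

- $X_1(x,w,y)$, for $xw,wy\in E(H)$ with possibly $x=y$: stretch $w$, and add $xw_2$ and $w_1y$.
- $X_2(x,w)$, for $xw,wx\in E(H)$: stretch $x$ and $w$, and add $x_1w_2$ and $w_1x_2$.
- $X_3(x,w,y)$, for $xw,wy,xy\in E(H)$: stretch $w$, subdivide $xy$ by a vertex $p$, and add $w_1p$ and $pw_2$.

In each case we delete two edges to obtain an expansion, and apply Lemma 5.1 to the deleted edges.

**Lemma 5.2.** *If $X_1(x,w,y)\preceq D$, then it is a bracelet augmentation of $H$.*

*Proof.* Deleting $xw_1$ and $w_1y$ leaves an expansion with $r_w=w_2$, in which $w_1$ lies on all routes into $w$ except that of $xw$. By (E1) for the ear $w_1y$, we have $w_1\notin I_w$. Hence $N^-(w)=\{x,a\}$ for some $a$, and $w_1\in L_{aw}$.

Suppose $a\neq y$. Then $ay\in E(H)$ by (E3). After switching onto $w_1y$, the vertex $w_1$ lies in $O_a\cup R_a$. For the ear $xw_1$, (E2) gives $w_1\in R_a$, and then (E3) gives $xa\in E(H)$.

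By duality, $N^+(w)=\{y,b\}$, where $b=x$ or $xb,by\in E(H)$. ∎

**Lemma 5.3.** *If $X_2(x,w)\preceq D$, then it is a clasp augmentation of $H$.*

*Proof.* Deleting $x_1w_2$ and $w_2x_1$ leaves an expansion with $r_x=x_2$ and $r_w=w_1$. Here $x_1$ lies on all routes into $x$ except that of $wx$, and $w_2$ lies on all routes out of $w$ except that of $wx$. In particular, $x_1\notin S_w^+$ and $w_2\notin S_x^-$.

By (E1) and (E2) for the ear $x_1w_2$, we have $x_1\notin I_x$ and $w_2\notin O_w$. Thus $d^-(x)=d^+(w)=2$. Exchanging $x$ and $w$ gives $d^-(w)=d^+(x)=2$. The cross is therefore a clasp augmentation with new vertices $x_1$ and $w_2$. ∎

**Lemma 5.4.** *If $X_3(x,w,y)\preceq D$, then $H\cong C_n^2$ and $X_3(x,w,y)\cong C_{n+2}^2$ for some $n\geq3$.*

*Proof.* Deleting $pw_2$ and $w_2y$ leaves an expansion with $r_w=w_1$. Here $p\in T_y^-$ lies on exactly the routes of $xy$ and $wy$, and $w_2$ lies on all routes out of $w$ except that of $wy$. In particular, $p\notin S_w^+$ and $w_2\notin S_y^-$.

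Consider the ear $pw_2$. By (E1), $p\in R_y$, so $N^-(y)=\{x,w\}$. By (E2), $N^+(w)=\{y,b\}$ for some $b$, and $w_2\in L_{wb}$. By (E3), $yb\in E(H)$. We may now read the edge $py$ as a stretch of $y$, and $w_2$ as a vertex subdividing $wb$. This shows that
$$X_3(x,w,y)\cong X_3(w,y,b).$$

Iterating gives a sequence $q_0=w,\ q_1=y,\ q_2=b,\dots$ such that $N^+(q_i)=\{q_{i+1},q_{i+2}\}$ for all $i$, and every $X_3(q_i,q_{i+1},q_{i+2})$ is isomorphic to the given cross.

Choose a repetition $q_i=q_{i+n}$ with $n\ge1$ minimum. Any three consecutive terms are distinct, so $n\ge3$. The vertex $q_{i+n+1}$ is $q_{i+1}$ or $q_{i+2}$, and minimality excludes the latter. By induction, the sequence has period $n$ from $q_i$ onwards.

No edge of $H$ leaves the set of these $n$ distinct vertices, so $H\cong C_n^2$ with this cyclic order. Forming $X_3$ at three consecutive vertices replaces the middle one by $w_1,p,w_2$ in the cyclic order and yields $C_{n+2}^2$. ∎

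**Remark.** The crosses $X_2$ and $X_3$ will arise from clashing pairs, which are overlooked in Section 5.3 of [HKP+24]. For example, $C_5^2-\{(0,1),(1,2)\}$ is an expansion of $C_3^2$ with root path $0,2$. The path $0,1,2$ meets the hypotheses of the first theorem of that section, which promises a basic or bracelet augmentation. But $C_3^2$ has no basic augmentation. Its bracelet augmentations have four vertices and nine edges, whereas a four-vertex butterfly-minor of $C_5^2$ has at most eight edges.

## 6 Pierced legs

A walk *pierces* the leg $L_{uv}$ of an expansion $J$ if

- it starts in $V(J)\setminus S_u^+$ and ends in $V(J)\setminus S_v^-$, and
- its inner vertices include a vertex of $L_{uv}$ and no vertex of $V(J)\setminus L_{uv}$.

The walk may repeat vertices and edges.

### 6.1 The existence of a pierced leg

An *exit* of $L_{uv}$ is an ear from $L_{uv}$ to $V(J)\setminus S_v^-$. A vertex $u$ of $H$ is *loose* in $J$ if $O_u\ne\emptyset$ or some leg $L_{uv}$ has an exit.

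**Lemma 6.1.** *Let $J$ be an expansion in $D$, and let $r$ be the last vertex of $R_u$. If there is an ear $P$ from $s\in R_u\setminus\{r\}$ to $t\notin S_u^-$, then $D$ contains an expansion in which $u$ is loose and has a shorter root path.*

*Proof.* By (E2) and (E3), either $t\in O_u$, or $t\in S_b^-$ for some $ub\in E(H)$.

If $t\in O_u$, slide the root to $s$ and replace the edge of $T_u^+$ entering $t$ by $P$. The routes through $t$ now leave the other routes at $s$. So the root path ends at $s$, and $t$ remains in $O_u$.

Otherwise switch onto $P$. Again the root path now ends at $s$, and $r$ lies on all routes out of $u$ except that of $ub$. If $d^+(u)\ge3$, then $r$ lies in the new set $O_u$. If $N^+(u)=\{b,v\}$, then $r$ lies on the new leg of $uv$. By Lemma 4.2, the released ear starts at $r$ and ends in the new star $S_b^-$, so it is an exit of this leg. ∎

**Lemma 6.2.** *If $D$ is strongly 2-connected, $H\preceq D$ and $H\not\cong D$, then some expansion in $D$ has a pierced leg.*

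*Proof.* First, some expansion $J$ has more vertices than $H$. Otherwise take one isomorphic to $H$. It is not spanning, since an additional edge would contradict (∗). Follow an edge from some root $r_u$ to a vertex outside $J$, and return to $J$ in $D-r_u$. By (E3) we can switch onto this ear, which gives a larger expansion.

Next, some expansion has a loose vertex. If $J$ has none, then all sets $O_v$ are empty, so some $S_v^-$ has at least two vertices. Let $r$ be the last vertex of $R_v$. A shortest path in $D-r$ from $S_v^-\setminus\{r\}$ to $V(J)\setminus S_v^-$ is an ear by (P2). It does not start in $I_v$, by (E1), nor on a leg, since there are no exits. So it starts in $R_v$, and Lemma 6.1 applies.

Now choose an expansion $J$ and a loose vertex $u$ with $R_u$ as short as possible. Let $r$ be the last vertex of $R_u$, and put $F=S_u^+\setminus R_u$. Choose $z\in F$ that lies in $O_u$ or is the start of an exit. Let $P$ be a shortest path in $D-r$ from $V(J)\setminus(F\cup\{r\})$ to $z$. Let $x$ be its start and $p$ its first vertex in $F$.

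By (P2), the subpath from $x$ to $p$ is an ear. Lemma 6.1 and the choice of $J$ give $x\notin R_u$, so $x\notin S_u^+$. By (E2), $p$ lies on a leg $L_{uv}$.

If $P$ meets $F\setminus L_{uv}$, stop it at the first such vertex, which lies outside $S_v^-$ by (P1). Otherwise $z\in L_{uv}$, and we continue $P$ along an exit starting at $z$. Either walk pierces $L_{uv}$. ∎

### 6.2 Pierced legs give successors

The next lemma disposes of all self-intersections of a piercing walk.

**Lemma 6.3.** *Let $U$ be a set of vertices in a digraph $G$. Suppose that exactly two edges enter $U$, with distinct tails and with heads $p,p'$, and that exactly two edges leave $U$, with distinct heads and with tails $q,q'$. Suppose that $G[U]$ has a* hub, *that is, a vertex that within $G[U]$ is reachable from both $p$ and $p'$ and reaches both $q$ and $q'$.*

*Then deletions and butterfly-contractions of $G$, performed inside $U$, turn $G[U]$ into a bidirected path $z_1\dots z_k$ with $k\geq1$ and $\{p,p'\}=\{q,q'\}=\{z_1,z_k\}$.*

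*Proof.* Perform such operations for as long as the four edges survive and a hub exists. Contractions preserve both conditions, so in the end no edge inside $U$ is butterfly-contractible. Let $k=|U|$.

Take any hub $z$. In $G[U]$, take any minimal in-arborescence $A$ with root $z$ containing $p,p'$, and any minimal out-arborescence $B$ with root $z$ containing $q,q'$. As nothing more can be deleted, $G[U]=A\cup B$.

Every $w\in U$ has an outgoing edge in $G$. Suppose it has only one. That edge is contractible, so it leaves $U$. Then $w\neq z$, and hence $w\notin A$. But now the only edge entering $w$ is its edge in $B$, which is contractible, a contradiction.

Thus all out-degrees are at least two, and $G[U]$ has at least $2k-2$ edges. Since $A$ and $B$ have at most $k-1$ edges each, they are spanning and edge-disjoint, and all out-degrees equal two. In particular $G[U]$ is strongly connected, so every vertex is a hub. Applying the same conclusion to the hubs $p$ and $p'$ shows that every path from $p'$ to $p$, or from $p$ to $p'$, in $G[U]$ spans $U$.

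Take $z=p$ and write $A=z_k\dots z_1$, so that $z_1=p$ and $z_k=p'$. No edge shortcuts $A$, so every edge of $B$ increases the index. The path from $p$ to $p'$ in $B$ is spanning, and hence $B=z_1\dots z_k$. Since all out-degrees equal two, the edges leaving $U$ start at $z_1$ and $z_k$. ∎

**Lemma 6.4.** *If some expansion in $D$ has a pierced leg, then a chain augmentation of $H$, a collarette augmentation of $H$ or a cross is a butterfly-minor of $D$.*

*Proof.* Choose $G\preceq D$ with $|V(G)|+|E(G)|$ minimum such that $G$ contains an expansion $J$ and a walk $W$ piercing a leg $L_{uv}$. Then $G=J\cup W$. Let $W$ run from $x$ to $y$, and let the bridge of $uv$ run from $u'$ to $v'$. Since $x\notin S_u^+$ and $y\notin S_v^-$, we have $x\ne u'$ and $y\ne v'$.

Let $U$ consist of $L_{uv}$ and the inner vertices of $W$. Any vertex of $W$ on $L_{uv}$ is a hub, so Lemma 6.3 applies. Its outcome still contains an expansion with a pierced leg, with all other parts unchanged. By minimality, $G[U]$ is already a bidirected path $z_1\dots z_k$ as in that lemma. Number it so that the entering edges are $u'z_1$ and $xz_k$. There are two forms.

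- *Lengthwise:* the leaving edges are $z_kv'$ and $z_1y$, and $L_{uv}=\{z_1,\dots,z_k\}$.
- *Sideways:* $k\ge2$, the leaving edges are $z_1v'$ and $z_ky$, and $L_{uv}=\{z_1\}$.

**Case 1: $x\in I_v\cup S_v^+$ and $y\in O_u\cup S_u^-$.** We shrink $J$ by Lemma 4.1, with $(s,t)=(x,y)$ and $Z=L_{uv}$.

Suppose $(x,y)$ does not clash. The lengthwise form then becomes a chain augmentation. In the sideways form, $xz_ky$ is an ear. So (E1) and (E2) give $x\in S_v^+$ and $y\in S_u^-$, and (E3) gives $vu\in E(H)$. Shrinking and then deleting $vu$ yields a collarette augmentation.

Suppose $(x,y)$ clashes. Then both vertices lie in $S_v^+\cap S_u^-=L_{vu}$, and they shrink to one vertex $p$ subdividing $vu$. If the form is sideways or $k=1$, we obtain a collarette augmentation with bidirected path $z_1\dots z_kp$. Otherwise the path $z_1pz_k$ pierces the leg of $vu$ and the edge $z_2z_1$ can be deleted, contrary to minimality.

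**Case 2: Case 1 does not hold.** By duality, assume $x\notin I_v\cup S_v^+$. Let $P$ be the ear $xz_k$ in the lengthwise form and the ear $xz_k\dots z_1$ in the sideways form. Its end $z$ is the last vertex of $L_{uv}$. By (E1) and (E3), we have $x\in S_a^+$ for some $a\notin\{u,v\}$ with $av\in E(H)$.

Let $J'$ arise by switching onto $P$. In $J'$, the vertex $z$ lies on exactly the routes of $uv$ and $av$. Together with Lemma 4.2, this gives
$$z\in I_v(J')\cup R_v(J'),\qquad y\in V(J')\setminus S_v^-(J').$$

Suppose $k\ge2$. In the lengthwise form, $z_k\dots z_1y$ pierces $L_{uv}(J')$. In the sideways form, $z_1\dots z_ky$ pierces $L_{av}(J')$. The released ear can then be deleted, contrary to minimality. So $k=1$, and the edge $zy$ is an ear of both $J$ and $J'$.

By (E1) in $J'$, we have $z\in R_v(J')$, so $N^-(v)=\{u,a\}$. Hence $z$ and $v'$ are the first two vertices of $R_v(J')$, and the released ear $A$ runs from some $x'\in S_a^+(J')$ to $v'$.

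The vertex $y$ lies in no set $O_c(J')$. Indeed, (E2) in $J'$ would force $c=v$. As $O_v(J')=O_v$, (E2) in $J$ would then put the vertex $z\in L_{uv}$ into $S_v^+$, contrary to (P1). Therefore $y\in S_c^-(J')$ for some $c\ne v$, and $vc\in E(H)$ by (E3).

Apply Lemma 4.1 to $J'$ in $(J'\cup A)+zy$, with $(s,t)=(x',y)$ and $Z=\{z,v'\}$, and contract $A$ to an edge. The result is

- $X_1(a,v,c)$ if $(x',y)$ does not clash,
- $X_2(a,v)$ if it clashes on a root path, in which case $a=c$, and
- $X_3(a,v,c)$ if it clashes on a leg, which must be $L_{ac}(J')$. ∎

## 7 Proof of the splitter theorem

*Proof of Theorem 1.2.* We use induction on $|E(D)|-|E(H)|$. If $H\cong D$, there is nothing to prove.

Otherwise some successor $K$ of $H$ is a butterfly-minor of $D$. If (∗) fails, we take a basic augmentation. If (∗) holds, Lemma 6.2 gives a pierced leg, and Lemma 6.4 turns it into a chain augmentation, a collarette augmentation or a cross. Such a cross is a successor by Lemmas 5.2–5.4.

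By Lemma 3.2, $K$ is strongly 2-connected, contains $H$ as a butterfly-minor, and has more edges than $H$. Induction gives a sequence from $K$ to $D$, and we place $H$ in front of it. ∎

## References

[AKKW16] S. Akhoondian Amiri, K. Kawarabayashi, S. Kreutzer and P. Wollan. The Erdős–Pósa property for directed graphs. arXiv:1603.02504, 2016.

[HKP+24] M. Hatzel, S. Kreutzer, E. Protopapas, F. Reich, G. Stamoulis and S. Wiederrecht. Generating strongly 2-connected digraphs. arXiv:2411.09791, November 2024.

[McC01] W. McCuaig. Brace generation. *J. Graph Theory*, 38(3):124–169, 2001.

[NT07] S. Norine and R. Thomas. Generating bricks. *J. Combin. Theory Ser. B*, 97(5):769–817, 2007.

[Rei24] F. Reich. A star-comb lemma for infinite digraphs. arXiv:2406.04877, 2024.

[Sey80] P. D. Seymour. Decomposition of regular matroids. *J. Combin. Theory Ser. B*, 28(3):305–359, 1980.

[Tut61] W. T. Tutte. A theory of 3-connected graphs. *Indag. Math.*, 23:441–455, 1961.

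[Whi32] H. Whitney. Non-separable and planar graphs. *Trans. Amer. Math. Soc.*, 34(2):339–362, 1932.

[Wie20] S. Wiederrecht. Digraphs of directed treewidth one. *Discrete Math.*, 343(12):112124, 2020.
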